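\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}}
{\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{convention}{Convention}}

\newcommand{\h}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Hardness in Hyperbolic $n$-Manifolds]{Hardness of Finding Systoles and Homeomorphisms in Hyperbolic $n$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in every sufficiently high dimension there is a closed hyperbolic manifold $M$ for which it is NP-hard, under randomised reductions, to decide whether a loop in a given triangulation of $M$ is homotopic to a systole. We also show that the homeomorphism problem is NP-hard for convex cocompact hyperbolic $n$-manifolds when $n\geq 7$, and for closed locally symmetric $n$-manifolds when $n\geq 6$.

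The proofs encode Boolean formulas in direct powers of a perfect group. For the first result we construct closed hyperbolic manifolds whose fundamental groups have nontrivial perfect subgroups.
\end{abstract}

\maketitle

\section{Introduction}

By Mostow rigidity, a triangulation of a closed hyperbolic manifold of dimension $n\geq 3$ determines its geometry. It is natural to ask how much it costs to recover that geometry. Manning \cite{Manning} gave an algorithm in dimension $3$, and Kuperberg \cite{Kuperberg} obtained an elementary bound on runtime by treating the holonomy as the solution of a polynomial system. Scull \cite{Scull} used this method in all dimensions to show that a hyperbolic $n$-manifold with $t$ simplices has systole at least $2^{-(nt)^{O(n^4t)}}$. He then gave an explicit runtime for the homeomorphism problem for closed hyperbolic $3$-manifolds, and proposed the $n$-dimensional problem as the next step \cite{ScullHomeo}.

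These bounds are very large, but for $n\geq4$ the geometry itself is tame. The volume of a closed hyperbolic $n$-manifold is at most linear in $t$, and so by Reznikov \cite{Reznikov} its systole is bounded below by a negative power of $t$. One might therefore hope for polynomial time algorithms. We prove that in high dimensions there is none, unless $\mathrm{NP}=\mathrm{RP}$, even for a single fixed manifold.

\begin{theorem}\label{ThmSystole}
For every sufficiently large $n$ there is a closed orientable hyperbolic $n$-manifold $M$ for which the following problem is NP-hard: given a triangulation of $M$ and a simplicial loop in it, decide whether the loop is freely homotopic to a systole. It is also NP-hard to decide whether the loop is contractible.
\end{theorem}

Thus it is NP-hard to put the hyperbolic structure on a given triangulation, in any form which allows the lengths of loops to be evaluated efficiently. The same method applies to the homeomorphism problem.

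\begin{theorem}\label{ThmHomeo}
The homeomorphism problem is NP-hard for each of the following classes of triangulated manifolds:
\begin{enumerate}
\item for fixed $n\geq 7$, the compact $n$-manifolds whose interiors admit a convex cocompact hyperbolic structure;
\item for fixed $n\geq 6$, the closed $n$-manifolds which admit a metric locally isometric to $\h^3\times\h^{n-3}$.
\end{enumerate}
In each case the problem remains NP-hard when the input is known to be homeomorphic to one of two fixed manifolds.
\end{theorem}

\begin{convention}
A triangulation is a finite simplicial complex homeomorphic to the manifold. As in \cite{ScullHomeo}, the input is promised to lie in the stated class. We call such a problem \emph{NP-hard} if every problem in NP reduces to it by a randomised polynomial time Turing reduction, which works however queries outside the promise are answered. A polynomial time algorithm for it would give $\mathrm{NP}=\mathrm{RP}$.
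\end{convention}

Without a geometric promise, the homeomorphism problem is undecidable for $n\geq 4$ by work of Markov, and for $n\geq5$ so is the recognition of any fixed manifold, by work of Novikov (see \cite{Poonen}). The problems above are decidable, since one can search for an isomorphism of fundamental groups, so those arguments do not apply to them. In dimension $3$, Lackenby \cite{Lackenby} showed that the homeomorphism problem is at least as hard as graph isomorphism. NP-hardness is known for some other problems about triangulated manifolds, such as approximating hyperspherical radius \cite{BGM} and moving between triangulations \cite{TT}. We know of no earlier NP-hardness result for the homeomorphism problem in a class of aspherical manifolds for which it is decidable.

The proof of Theorem \ref{ThmSystole} works for any closed orientable hyperbolic manifold of dimension at least $6$ whose fundamental group has a nontrivial finitely generated perfect subgroup. Torsion free principal congruence subgroups of prime power level are residually nilpotent and have no such subgroups, so we need a construction.

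\begin{theorem}\label{ThmPerfect}
For every sufficiently large $n$ there is a closed orientable hyperbolic $n$-manifold whose fundamental group contains a nontrivial finitely presented perfect subgroup.
\end{theorem}

\begin{remark}
We do not prove that the homeomorphism problem for \emph{closed} real hyperbolic $n$-manifolds is NP-hard. For these we prove only Theorem \ref{ThmSystole}, and the dimension it requires is very large. Nothing here improves the known lower bounds on systole length.
\end{remark}

\subsection{Sketch of the Paper}

In Section \ref{SecGroups} we associate to a formula and a perfect group $P$ a group with a short presentation, which collapses to $P$ if the formula has a unique solution. The isomorphism with $P$ encodes that solution. Bridson \cite{Bridson} showed earlier that large direct powers of a superperfect group have concise presentations, and our groups can be viewed as quotients of such powers.

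In Section \ref{SecComplexes} we realise the collapse by a homotopy equivalence of $3$-complexes of polynomial size, using a version of the Kervaire--Quillen plus construction \cite{Kervaire}. In Section \ref{SecManifolds} we insert these complexes into manifolds and prove Theorem \ref{ThmHomeo}. In Section \ref{SecClosed} we prove Theorems \ref{ThmPerfect} and \ref{ThmSystole}.

\section{Formulas and Perfect Groups}\label{SecGroups}

\begin{defn}[Formula]
A formula $\phi$ is a conjunction of nonempty clauses in Boolean variables $x_1,\ldots,x_s$, each involving at most three variables. A partial assignment is a function from a subset of $\{1,\ldots,s\}$ to $\{0,1\}$, and a literal is a partial assignment whose domain is one point. We write $S(I)$ for the set of partial assignments with domain $I$ which satisfy every clause whose variables all lie in $I$.
\end{defn}

\begin{theorem}[Valiant--Vazirani \cite{VV}]\label{ThmVV}
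The following problem is NP-hard: given a formula with exactly one solution, find the value of $x_1$ in that solution.
\end{theorem}

Indeed, Valiant and Vazirani add random constraints to a satisfiable formula so that, with inverse polynomial probability, exactly one solution remains. The usual conversion to clauses of length three preserves the number of solutions. One then asks for the value of each variable in turn and checks the result. All our further reductions are deterministic.

\begin{defn}
Let $P$ be a perfect group. For $I\subseteq J$, restriction $S(J)\to S(I)$ induces a homomorphism $P^{S(I)}\to P^{S(J)}$. Let $G(\phi,P)$ be the colimit of the groups $P^{S(I)}$ over all $I$ with $|I|\leq 5$.
\end{defn}

The set $S(\emptyset)$ has one element, so there is a natural map $P\to G(\phi,P)$. If $\xi$ is a solution of $\phi$, then the projections to the factors $\xi|_I$ define a left inverse $e_\xi\colon G(\phi,P)\to P$.

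\begin{lemma}\label{Collapse}
If $\phi$ has no solution then $G(\phi,P)$ is trivial. If $\phi$ has a unique solution $\xi$ then $e_\xi$ is an isomorphism.
\end{lemma}

\begin{proof}
Write $G=G(\phi,P)$. For $\alpha\in S(I)$ with $|I|\leq5$, let $P_\alpha\leq G$ be the image of the factor $\alpha$. Put $P_\alpha=1$ for the other partial assignments on $I$. Working in $P^{S(J)}$, where $|J|\leq5$, gives two facts.
\begin{enumerate}
\item[(a)] If the domains of $\alpha$ and $\beta$ lie in $J$, then $[P_\alpha,P_\beta]$ is $P_{\alpha\cup\beta}$ when $\alpha$ and $\beta$ are compatible, and is trivial otherwise.
\item[(b)] If the domain of $\alpha$ lies in $J$, then $P_\alpha$ is the image of the diagonal subgroup in the product of the factors $\beta\in S(J)$ which extend $\alpha$.
\end{enumerate}
In particular $G$ is generated by the groups $P_\ell$ with $\ell$ a literal, and is perfect.

For $1\leq|I|\leq3$ and $\alpha\colon I\to\{0,1\}$, let $G_\alpha$ be generated by the groups $P_{\alpha\cup\ell}$, where $\ell$ runs over the literals compatible with $\alpha$. Fix $I$. The groups $G_\alpha$ commute pairwise by (a), and generate $G$ by (b), so they are normal. If $\alpha\notin S(I)$ then $G_\alpha=1$. If $\ell\subseteq\alpha$ then $G_\alpha\leq G_\ell$, because $P_\beta=[P_\beta,P_\ell]$ whenever $\ell\subseteq\beta$.

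For a full assignment $y$, with literals $y_1,\ldots,y_s$, put $G_y=\bigcap_i G_{y_i}$. As $G$ is perfect it equals the $s$-fold commutator $[G,\ldots,G]$. In the $i$th place, write $G$ as the product of the two groups $G_\ell$ with domain $\{i\}$. Commutators of normal subgroups distribute over products, so
\[ G=\prod_y\,[G_{y_1},\ldots,G_{y_s}]=\prod_y G_y. \]

Suppose that $y$ violates a clause, with variables $I$. Then $G_{y|_I}=1$. Every other $\alpha\colon I\to\{0,1\}$ contains the negation of some $y_i$, so $G_\alpha$ commutes with $G_{y_i}$, and hence with $G_y$. Therefore $G_y$ is central.

If there is no solution, $G$ is abelian and perfect, so trivial. If $\xi$ is the only solution, then $G$ is the product of $G_\xi$ and its centre, so $G=[G,G]=G_\xi$. For a literal $\ell\not\subseteq\xi$, the perfect group $P_\ell$ commutes with $G_\xi$, and so is trivial. By (a), $P_\beta=1$ unless $\beta\subseteq\xi$. By (b), the remaining $P_\beta$ all equal $P_\emptyset$. So $P\to G$ is surjective, and its left inverse is an isomorphism.
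\end{proof}

\section{Complexes and Homotopy Equivalences}\label{SecComplexes}

Throughout this section $A$ is a fixed finite acyclic simplicial $2$-complex and $P=\pi_1(A)$. Then $H_1(P)=H_2(P)=0$, and the same holds for every finite power $P^S$.

For $\alpha\in S$, let $R_\alpha$ be the group ring $\Z P$, with $P^S$ acting through its projection to the factor $\alpha$. We call the modules $R_\alpha$, together with the trivial module $\Z$, the \emph{branches} of $P^S$. We need a plus construction which does not depend on a choice of branch, since the algorithm will not know which branch comes from the solution.

\begin{lemma}\label{Plus}
Let $Y$ be a finite connected complex and $\rho\colon\pi_1(Y)\to P^S$ a homomorphism, such that $H_0(Y;R)=\Z$ and $H_1(Y;R)=0$ for every branch $R$. Then we can attach finitely many cells of dimension at most $3$ to $Y$ to obtain a complex $Y'$, such that $\rho$ extends to an isomorphism $\pi_1(Y')\to P^S$ and $H_*(Y',Y;R)=0$ for every branch $R$.
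\end{lemma}

\begin{proof}
Attach $1$-cells and $2$-cells to obtain $Y_2$ with fundamental group $P^S$. For each branch, $H_*(Y_2;R)$ is the homology of a connected cover of $Y_2$ whose fundamental group is a power of $P$. So $H_1(Y_2;R)=0$, and by Hopf's theorem $\pi_2(Y_2)$ surjects onto $H_2(Y_2;R)$.

Put $E_R=H_2(Y_2,Y;R)$. The long exact sequence of the pair shows that $H_1(Y_2,Y;R)=0$ and that the Hurewicz map $h_R\colon\pi_2(Y_2)\to E_R$ is surjective. The relative cellular chains form a split exact sequence
\[ 0\to E_R\to C_2(Y_2,Y;R)\to C_1(Y_2,Y;R)\to 0. \]
Wedge onto $Y_2$ one $2$-sphere for each new $1$-cell. Then every $E_R$ is free over $R$, of a common rank $r$, and augmentation identifies $\Z\otimes_R E_R$ with $E_\Z$.

Choose $z_1,\ldots,z_r\in\pi_2(Y_2)$ which map to a basis of $E_\Z$. Fix $\alpha\in S$ and let $R=R_\alpha$. Since $GL_r(\Z)\leq GL_r(\Z P)$, this basis lifts to a basis $b_1,\ldots,b_r$ of $E_R$. The difference $b_j-h_R(z_j)$ vanishes under augmentation, so
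\[ b_j-h_R(z_j)=\sum_l(p_l-1)\,h_R(y_l) \]
for some $p_l\in P$ and $y_l\in\pi_2(Y_2)$. Regard the $p_l$ as elements of the factor $\alpha$ of $P^S$, and add $\sum_l(p_l-1)y_l$ to $z_j$. This makes $h_R(z_j)=b_j$, and changes nothing in any other branch. After doing so for each $\alpha$, the $z_j$ map to a basis in every branch. Attach $3$-cells along them.
\end{proof}

\begin{lemma}\label{Gadget}
Given a formula $\phi$, we can construct in polynomial time a simplicial complex $K(\phi,A)\supseteq A$ of dimension at most $3$ with the following properties.
\begin{enumerate}
\item If $\phi$ has no solution then $K(\phi,A)$ is contractible.
\item If $\phi$ has a unique solution then the inclusion of $A$ is a homotopy equivalence.
\end{enumerate}
For fixed $p\in P$ we can also construct a based loop $\lambda_p$ in $K(\phi,A)$ which, in the second case, represents $p$ if $x_1=1$ in the solution and is trivial otherwise.
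\end{lemma}

\begin{proof}
We build complexes $K_I$ for $|I|\leq5$ by induction, with $K_\emptyset=A$, with $K_I\cap K_J=K_{I\cap J}$, and with compatible identifications $\pi_1(K_I)=P^{S(I)}$. For $I\neq\emptyset$, put $\partial K_I=\bigcup_{J\subsetneq I}K_J$. We require that
\begin{equation}\label{Rel}
H_*(K_I,\partial K_I;R)=0\quad\text{for every branch $R$ of }P^{S(I)}.
\end{equation}
By van Kampen's theorem, $\pi_1(\partial K_I)$ is the colimit of the groups $P^{S(J)}$ with $J\subsetneq I$, and so maps to $P^{S(I)}$. A branch $R$ of $P^{S(I)}$ restricts to a branch of each $P^{S(J)}$. Adding the $K_J$ in order of size and using \eqref{Rel} gives $H_*(\partial K_I,A;R)=0$. On $A$, the module $R$ is $\Z$ or the regular module $\Z P$, so $H_0(A;R)=\Z$ and $H_1(A;R)=0$. Hence Lemma \ref{Plus} applies to $\partial K_I$, and gives $K_I$. Using mapping cylinders of simplicial attaching maps, we can take $K_I$ to be simplicial and to contain $\partial K_I$ as a full subcomplex.

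Up to order preserving renaming of variables, there are finitely many possibilities for $I$ together with the clauses it contains. We make the choices once for each possibility. The union $K=K(\phi,A)$ of the $K_I$ is then assembled from $O(s^5)$ pieces from a fixed finite list.

We have $\pi_1(K)=G(\phi,P)$ and, by \eqref{Rel}, $H_*(K,A;\Z)=0$. So (1) follows from Lemma \ref{Collapse}. If $\xi$ is the unique solution, then $\pi_1(K)=P$, and the regular module restricts on $K_I$ to the branch $R_{\xi|_I}$. Thus $H_*(K,A;\Z P)=0$, and (2) follows from Whitehead's theorem.

Take $\lambda_p$ to be a loop in $K_{\{1\}}$ representing $p$ in the factor $x_1=1$, or the trivial loop if that factor is absent. Its image under $e_\xi$ is as claimed.
\end{proof}

\section{From Complexes to Triangulations}\label{SecManifolds}

The next lemma inserts a complex into a manifold without using any map from the complex to the manifold. This matters because, for $K(\phi,A)$, finding a retraction to $A$ would solve $\phi$. We use regular neighbourhoods and general position as in \cite{RS}.

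\begin{lemma}\label{Thicken}
Fix a closed connected orientable smooth $n$-manifold $N$ with $n\geq6$, a finite connected $2$-complex $A$ with $H^2(A;\Z/2)=0$, and a map $A\to N$. Given a connected simplicial complex $K\supseteq A$ of dimension at most $3$ and a simplicial loop $\lambda$ in $K$, we can construct in polynomial time a triangulated closed PL $n$-manifold $N'$ and a simplicial loop $\lambda'$ in $N'$ as follows.

There is a PL cobordism $\Omega$ from $N$ to $N'$ which is homotopy equivalent, relative to $N$, to $N\cup_AK$, and in which $\lambda'$ is freely homotopic to $\lambda$. If $H_*(\Omega,N;\Z\pi)=0$, where $\pi=\pi_1(\Omega)$, then the inclusion $N'\to\Omega$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
We first fix some data which do not depend on $K$. By general position, assume that $A$ is embedded in $N$. Since $N$ is orientable and $H^2(A;\Z/2)=0$, an open neighbourhood of $A$ is parallelisable, and so immerses in $\R^n$ \cite{Hirsch}. A generic immersion is injective on $A$, and hence near $A$. So we may fix a triangulation of $N$, a subcomplex $U$ which is a neighbourhood of the subcomplex $A$, and a simplexwise linear embedding of $U$ in $\R^n$ with rational vertices in general position.

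Subdivide $K$ by coning, so that $A$ is full in $K$ and has the triangulation just chosen. By attaching a mapping cylinder we may assume that $\lambda$ is an embedded circle disjoint from $A$. Let $K^+$ be $K$ with an annulus attached to $\lambda$ along one boundary component.

Extend the embedding of $A$ to a linear embedding of $K^+$ in $\R^n\times[0,\infty)$, by placing the other vertices at positive height. As $n+1\geq7$, it suffices that each new vertex avoid the affine spans of sets of at most seven earlier vertices. There are polynomially many such spans, and each contains at most $n+1$ of the points $(j,j^2,\ldots,j^{n+1})$ with $j\geq1$. So this takes polynomial time.

Take a large box in the half space, with its bottom face in $\R^n$. Cut it by polynomially many hyperplanes, so that every simplex of $K^+$ and of $U$ is a union of cells, and subdivide barycentrically. As $n$ is fixed, this also takes polynomial time. Extend the induced subdivision of $U$ over $N$ by coning, and pass to the second barycentric subdivision of the union of $N$ and the box along $U$.

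Let $W$ be the simplicial neighbourhood of $K$ in the box. It is a regular neighbourhood of $K$, and $U_0=W\cap\R^n$ is a regular neighbourhood of $A$ inside $U$. Put
\[ \Omega=(N\times[-1,0])\cup_{U_0}W,\qquad N'=\overline{N\setminus U_0}\,\cup\,\overline{\partial W\setminus U_0}. \]
The frontier of $W$ meets the annulus in a circle parallel to $\lambda$. This is $\lambda'$.

The complement in $\Omega$ of $(N\times\{-1\})\cup(A\times[-1,0])\cup K$ deformation retracts to $N'$. The last two sets have codimension at least $4$, so $\pi_1(N')\to\pi$ is an isomorphism. If $H_*(\Omega,N;\Z\pi)=0$, then the relative chain complex is contractible, so $H^*(\Omega,N;\Z\pi)=0$. Poincar\'e--Lefschetz duality gives $H_*(\Omega,N';\Z\pi)=0$, and Whitehead's theorem applies.
\end{proof}

\begin{theorem}[Farrell--Jones \cite{FJ}]\label{ThmFJ}
Let $M$ be a closed Riemannian manifold of nonpositive curvature. Then the Whitehead group of $\pi_1(M)$ vanishes. If $\dim M\geq5$, then every closed manifold homotopy equivalent to $M$ is homeomorphic to $M$.
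\end{theorem}

\begin{proof}[Proof of Theorem \ref{ThmHomeo}]
Fix closed hyperbolic integral homology $3$-spheres $\Sigma_0,\Sigma_1$ with non-isomorphic fundamental groups, for example two suitable $1/q$ surgeries on the figure eight knot. Put $\Sigma=\Sigma_0\#\Sigma_1$. Let $A_j\subseteq\Sigma$ be a $2$-dimensional spine of the punctured copy of $\Sigma_j$, and let $A$ consist of $A_0$ and $A_1$ joined by an arc. All three complexes are acyclic.

Let $\phi$ be a formula with a unique solution, in which $x_1=b$. For $j=0,1$, let $\phi_j$ be $\phi$ together with the clause $x_1=j$. Form $K\supseteq A$ by attaching $K(\phi_j,A_j)$ along $A_j$ for both values of $j$. By Lemma \ref{Gadget}, $K(\phi_b,A_b)$ deformation retracts to $A_b$, and $K(\phi_{1-b},A_{1-b})$ is contractible.

Let $B$ be a point or a closed connected manifold, and regard $A$ as lying in a slice of $N=\Sigma\times B$. Consider the map $f\colon N\to\Sigma_b\times B$ which pinches the punctured copy of $\Sigma_{1-b}$, and put $\pi=\pi_1(\Sigma_b\times B)$. On fundamental groups, $f$ is the quotient by the normal closure of $\pi_1(A_{1-b})$. It is an isomorphism on homology with coefficients in $\Z\pi$, because the pinched manifold is acyclic. Extend $f$ over $K$ using the retraction to $A_b$, and a constant map on the contractible piece. The extension is an isomorphism on fundamental groups, and $H_*(K,A;\Z\pi)=0$. Hence
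\begin{equation}\label{Switch}
N\cup_AK\simeq\Sigma_b\times B.
\end{equation}

For (2), let $B$ be a closed orientable hyperbolic $(n-3)$-manifold. Lemma \ref{Thicken} gives a triangulated closed manifold $N'\simeq\Sigma_b\times B$, which is homeomorphic to $\Sigma_b\times B$ by Theorem \ref{ThmFJ}. The manifolds $\Sigma_0\times B$ and $\Sigma_1\times B$ are not homeomorphic, since a decomposition of a centreless group as a finite product of indecomposable factors is unique. So the homeomorphism type of $N'$ determines $b$, and Theorem \ref{ThmVV} applies.

For (1), let $B$ be a point. As in Lemma \ref{Thicken}, embed the $3$-complex $\Sigma\cup_AK$ in $\R^n$ and triangulate a regular neighbourhood $W$ in polynomial time. By \eqref{Switch}, and since $n\geq7$, there is a smooth embedding $\Sigma_b\to\operatorname{int}W$ which is a homotopy equivalence. Its normal bundle is stably trivial of rank at least $4$, so trivial. By general position, excision and duality, the complement in $W$ of an open tubular neighbourhood is an $h$-cobordism. Theorem \ref{ThmFJ} and the topological $s$-cobordism theorem \cite{KS} give $W\cong\Sigma_b\times D^{n-3}$. The interior of this manifold is $\pi_1(\Sigma_b)\backslash\h^n$, for the standard inclusion $\h^3\subseteq\h^n$, and so is convex cocompact. Again its homeomorphism type determines $b$.
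\end{proof}

Reading off a presentation of $\pi_1(\Sigma\cup_AK)$ also gives the following.

\begin{corollary}
The isomorphism problem is NP-hard for finite presentations which are promised to define fundamental groups of closed hyperbolic $3$-manifolds.
\end{corollary}

\section{The Closed Hyperbolic Case}\label{SecClosed}

To prove Theorem \ref{ThmPerfect}, we build a polygonal complex with perfect fundamental group and use it as a pattern for gluing copies of a compact hyperbolic manifold with corners.

The labelling step follows the use of separability by Wise \cite{Wise} and Haglund \cite{Haglund}, and the gluing is a form of the basic construction in \cite{Davis}. The manifold with corners is cut from an arithmetic manifold as in the short systole constructions of Agol \cite{Agol06}, Belolipetsky--Thomson \cite{BT} and Bergeron--Haglund--Wise \cite{BHW}. The last step is Scott's reflection trick \cite{Scott}. For other constructions of prescribed reflection groups inside lattices, see \cite{DLMR}.

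We fix the constants
\[ m=2^{13},\qquad D=600m,\qquad c=\cos(\pi/m),\qquad \delta=1-c. \]
Since $\delta\leq\pi^2/(2m^2)$, we have $2D\delta<1$.

We consider $2$-complexes with one vertex for each $i\in\Z/2m$ and a set $E_i$ of edges from vertex $i-1$ to vertex $i$, in which each face is a $2m$-gon with one edge from each $E_i$. An edge is \emph{even} or \emph{odd} according to the parity of $i$. The link of each vertex is then a bipartite graph.

\begin{lemma}\label{Pattern}
There is a finite complex $X$ of this form such that:
\begin{enumerate}
\item no vertex link has a cycle of length less than $6$;
\item every edge lies in a face, and the faces can be coloured with $D$ colours so that faces of the same colour share no edge;
\item $P=\pi_1(X)$ is nontrivial and perfect.
\end{enumerate}
\end{lemma}

\begin{proof}
Let each $E_i$ be an ordered set of $g$ edges, with $g$ large. For each $i$ and each consecutive pair $e,e'\in E_i$, we attach a \emph{block} of six faces $F_1,\ldots,F_6$. For even $j$, each of the pairs $F_1F_2$, $F_3F_4$, $F_5F_6$ shares an edge of $E_j$. For odd $j$, each of the pairs $F_2F_3$, $F_4F_5$, $F_6F_1$ does. The one exception is that, for $j=i$, one of the three pairs has the edges $e$ and $e'$ instead of a shared edge. Then
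\[ \partial\Big(\sum_{a=1}^6(-1)^aF_a\Big)=\pm(e-e'). \]
These differences and the boundary of any one face generate all $1$-cycles. So $H_1(X)=0$, however the shared edges are chosen.

Divide the colours into $100m$ palettes of six. List the blocks in order, assign the palettes to them cyclically, and give the faces of a block the six colours of its palette. Two blocks with a common prescribed edge receive different palettes.

Begin with every shared edge being a new temporary edge. The links are then disjoint unions of hexagons and paths. Identify the temporary edges with edges of the appropriate $E_j$, one at a time. Each time, choose an edge which is not yet used by any block with the same palette, and which is at distance at least $6$ from the temporary edge in both relevant links. The first condition excludes at most $4(g/50+1)$ edges. It also keeps the valence of the links at most $200m$, so the second excludes a number of edges which is bounded independently of $g$. For large $g$ a choice is therefore always available, and (1) and (2) hold.

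Make each face a regular right-angled hyperbolic polygon. By (1), $X$ is locally CAT$(-1)$ \cite{BH}, and so aspherical. Its Euler characteristic is $10m(g-1)>1$, so $P$ is nontrivial.
\end{proof}

The group $P$ is torsion free and hyperbolic, and subdividing the faces into squares shows that it is cocompactly cubulated. By Agol \cite{Agol13} and Haglund--Wise \cite{HW}, its quasiconvex subgroups are separable. Let $\tilde X$ be the universal cover of $X$.

\begin{lemma}\label{Labels}
There is a finite bipartite graph $L$, with even and odd vertices and no isolated vertices, an action of $P$ on $L$, and an equivariant labelling of the edges of $\tilde X$ by vertices of $L$ of the same parity, such that:
\begin{enumerate}
\item the edges of each face are labelled alternately by two adjacent vertices;
\item the edges at any vertex of $\tilde X$ have distinct labels;
\item two edges at a vertex of $\tilde X$ with adjacent labels lie in a common face;
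\item each odd vertex of $L$ has at most $D$ neighbours.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a complex $Z^o$ from the faces of $X$ by gluing them along their odd edges only. Take a copy $Z_\kappa$ of $Z^o$ for each colour $\kappa$, and call the faces of colour $\kappa$ in $Z_\kappa$ \emph{principal}. Each face of $X$ has exactly one principal copy. Form $Z^e$ from the disjoint union of the $Z_\kappa$ by gluing the principal faces along their even edges as they are glued in $X$. Call these edges principal too.

The link of a vertex of $Z^o$ maps isomorphically to the ball of radius $1$ about an odd edge in a link of $X$. An odd edge of $Z_\kappa$ lies in at most one principal face, so a vertex of $Z^e$ lies on at most one principal edge. If there is no such edge, its link is as in $Z^o$. If there is one, then by Lemma \ref{Pattern}(1) its link maps isomorphically to the ball of radius $2$ about that edge.

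These balls are full subgraphs, and edges of links have length $\pi/2$. So $Z^o\to X$ and $Z^e\to X$ are local isometries. It follows that each component of the pullback of $Z^o$ or $Z^e$ to $\tilde X$ embeds as a convex subcomplex \cite[II.4.14]{BH}. Its stabiliser is quasiconvex, and hence separable.

Label an odd edge of $\tilde X$ by the component of the pullback of $Z^o$ which contains it. Label an even edge by the component of the pullback of $Z^e$ which contains its principal copy. Declare two labels adjacent if they occur on a common face. Then (1) holds, and (2) holds because the components embed.

For an odd label $T$, the copy of $T$ lying over $Z_\kappa$ is contained in an even label $T_\kappa$. Every neighbour of $T$ is one of the $T_\kappa$, which gives (4). Suppose that an odd edge $e$ with label $T$ meets an even edge $e'$ with label $T_\kappa$. Since $T_\kappa$ embeds, the copy of $e$ over $Z_\kappa$ meets the principal copy of $e'$. By the description of the links, they lie in a common face. This gives (3).

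So far there are infinitely many labels, in finitely many $P$-orbits. Properties (2) and (3) follow from finitely many $P$-orbits of inequalities between labels: those in (2), and those saying that the label of $e'$ differs from every $T_\kappa$ when $e$ and $e'$ meet but lie in no common face. By separability, these inequalities persist modulo some normal subgroup of finite index in $P$. Let $L$ be the quotient of the graph of labels by this subgroup.
\end{proof}

Let $H$ be the image of $P$ in $\operatorname{Aut}(L)$, and write $i\sim j$ for adjacency in $L$. Let $k=\Q(c)$, a totally real field different from $\Q$, and let $\mathcal O$ be its ring of integers.

\begin{lemma}\label{Form}
For each $n\geq|L|-1$ there is a symmetric bilinear form on $k^{n+1}$, of signature $(n,1)$ and positive definite at all other real places of $k$, with the following properties. The standard basis includes unit vectors $v_i$ indexed by the vertices of $L$. The form is invariant under the action of $H$ which permutes these vectors and fixes the rest of the basis. For $i\neq j$,
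\[ \ip{v_i}{v_j}=-c\ \text{ if }i\sim j,\qquad \ip{v_i}{v_j}<-1\ \text{ otherwise}. \]
\end{lemma}

\begin{proof}
It is enough to treat $n=|L|-1$, and then add an orthogonal sum of squares. Take orthogonal vectors $e_0$ and $e_i$, for $i\in L$, with $\ip{e_0}{e_0}=-1$ and $\ip{e_i}{e_i}=1$. Put $\nu=2\delta/\sqrt{2+\delta}$, so that $D\nu^2<2D\delta^2<\delta$. For $i$ even and $j$ odd, define
\[ u_i=\sqrt{1+\delta}\,e_0+\sqrt{2+\delta}\,e_i,\qquad u_j=\sqrt{1+\delta}\,e_0+\nu\sum_{l\sim j}e_l+\mu_je_j, \]
where $\mu_j>0$ is chosen to make $u_j$ a unit vector. Adjacent pairs have inner product $-1-\delta+2\delta=-c$. By Lemma \ref{Labels}(4), all other pairs have inner product at most $-1-\delta+D\nu^2<-1$. These vectors are independent and their span contains a timelike vector. So their Gram matrix is $H$-invariant, of signature $(|L|-1,1)$.

For another real place $\sigma$, choose $\eta>0$ with $|\sigma(c)|<1-\eta$. Consider the matrix with diagonal entries $1$, with entries $1-\eta$ between distinct vertices of the same parity, and with entries $-\sigma(c)$ between vertices of opposite parity. It is $H$-invariant, and is the sum of $\eta I$ and a positive semidefinite matrix.

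The conditions on the entries for non-adjacent pairs are open, and $k$ is dense in $k\otimes_\Q\R$. So for each $H$-orbit of such pairs we can choose an entry in $k$ which is close, at every place, to that of the matrix given above.
\end{proof}

All off-diagonal entries $\ip{v_i}{v_j}$ are at most $-c$, and $|L|\geq3$. So $\sum_iv_i$ has negative inner product with every $v_j$, and is timelike. It determines a point $o$ of the hyperboloid model of $\h^n$, which is fixed by $H$ and lies in the interior of the polyhedron
\[ C_0=\{y\in\h^n:\ip{y}{v_i}\leq0\text{ for all }i\}. \]
Let $o_i$ be the projection of $o$ to $v_i^\perp$. For $i\sim j$, let $o_{ij}$ be its projection to $v_i^\perp\cap v_j^\perp$. Up to scale, these are obtained by adding positive multiples of $v_i$, or of $v_i$ and $v_j$, to $o$. So they lie in the relative interiors of the corresponding faces of $C_0$.

For $i\sim j$, the reflections in $v_i^\perp$ and $v_j^\perp$ generate a dihedral group of order $2m$. Let $\Phi_{ij}$ be its set of unit roots, and let $\Phi_0$ be the union of the $\Phi_{ij}$. Since $2c\in\mathcal O$, we have $\Phi_0\subseteq\mathcal O^{n+1}$.

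\begin{lemma}\label{Roots}
A nonempty set of vectors in $\Phi_0$ whose pairwise inner products lie in $[-1,1]$ is contained in a single $\Phi_{ij}$.
\end{lemma}

\begin{proof}
We may assume that the vectors are positive roots. If they are all among the $v_i$, the claim holds because $L$ has no triangles. Otherwise one of them is $\alpha=av_i+bv_j$, where $i\sim j$ and $\{a,b\}$ is
\[ \left\{\frac{\sin(r\pi/m)}{\sin(\pi/m)},\ \frac{\sin((r+1)\pi/m)}{\sin(\pi/m)}\right\}\quad\text{for some }1\leq r\leq m-2. \]
Thus $a,b\geq1$, $\max(a,b)\geq2c$, and both $a/b$ and $b/a$ are at most $2c$. We show that $\ip\alpha\beta<-1$ for each positive root $\beta\notin\Phi_{ij}$.

For $l\neq i,j$ we have $\ip{\alpha}{v_l}\leq-2c<-1$. This deals with all $\beta$ which involve neither $v_i$ nor $v_j$. By symmetry, the remaining case is $\beta=a'v_i+b'v_l$, with $l\sim i$, $l\neq j$ and $a',b'\geq1$. Here $l\not\sim j$, so
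\[ \ip{\alpha}{v_l}<-(ac+b)\leq-\min(2c^2+1,3c)=-(2c^2+1). \]
Also $\ip{\alpha}{v_i}\leq c$ and $a'\leq2cb'$. Hence $\ip\alpha\beta<2c^2b'-(2c^2+1)b'\leq-1$.
\end{proof}

\begin{lemma}\label{Piece}
There is a compact connected hyperbolic $n$-manifold with corners $Q$, with totally geodesic facets and an isometric action of $H$, such that:
\begin{enumerate}
\item $Q$ has no strata of codimension greater than $2$, and each dihedral angle is $\pi/m'$ for some even divisor $m'$ of $m$;
\item some facets are labelled by vertices of $L$, equivariantly with respect to $H$, and two labelled facets can meet only if their labels are adjacent, in which case the angle is $\pi/m$;
\item there is an $H$-equivariant local isometry to $Q$ from the intersection of $C_0$ with a ball about $o$ containing all the $o_i$ and $o_{ij}$, which takes $v_i^\perp$ into a facet labelled $i$.
\end{enumerate}
\end{lemma}

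\begin{proof}
Fix such a ball $\mathcal B$, and let $q$ be a large integer. Let $\Phi$ be the set of unit vectors $v\in\mathcal O^{n+1}$ which are congruent modulo $q$ to some $\bar v\in\Phi_0$. For large $q$, the vector $\bar v$ is unique. Let $\Lambda$ be the group of isometries of $\h^n$ given by integral matrices congruent to the identity modulo $q$. It is a torsion free cocompact arithmetic lattice, which preserves $\Phi$ and is normalised by $H$. As the conjugate forms are definite, the hyperplanes $v^\perp$ with $v\in\Phi$ form a locally finite family.

Let $d$ be a common denominator for the entries of the form. For $v,w\in\Phi$, the difference $\ip vw-\ip{\bar v}{\bar w}$ lies in $(q/d)\mathcal O$, and has absolute value at most $2$ at each of the other places. So it is zero or has absolute value at least $2(q/2d)^{[k:\Q]}$. For any fixed $b$, we can therefore take $q$ so large that
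\begin{equation}\label{Gap}
|\ip vw|\leq b\quad\Longrightarrow\quad\ip vw=\ip{\bar v}{\bar w}.
\end{equation}
Choose $b\geq1$ such that $|\ip vw|\leq b$ whenever $v$ is a unit vector with $v^\perp$ meeting $\mathcal B$ and $w\in\Phi_0$. If $v\in\Phi$ and $v^\perp$ meets $\mathcal B$, then \eqref{Gap} gives $\ip v{\bar v}=1$. So $v=\bar v$, by definiteness at another place.

Let $C$ be the closure of the component containing $o$ of the complement of these hyperplanes. Then $C$ is $H$-invariant, and $C\cap\mathcal B=C_0\cap\mathcal B$. Its stabiliser $\Lambda_C$ in $\Lambda$ acts cocompactly on it. Put $Q=\Lambda_C\backslash C$, and give the label $i$ to the facets in the $\Lambda_C$-orbit of $C\cap v_i^\perp$. Their outward normals are congruent to $v_i$, so the labels are well defined. Now (3) is clear, and (2) follows from \eqref{Gap}.

For (1), consider the vectors $v\in\Phi$ whose hyperplanes pass through a given point. By \eqref{Gap} they have the same Gram matrix as the vectors $\bar v$, and by Lemma \ref{Roots} the latter lie in one $\Phi_{ij}$. So they span a space of dimension at most $2$. For any two of them, $2\ip vw\in\mathcal O$, and hence $w-2\ip vwv\in\Phi$. If they span a plane, they therefore form a dihedral root system, with angle $\pi/m'$ for some divisor $m'>1$ of $m$. As $m$ is a power of $2$, the number $m'$ is even.
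\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPerfect}]
Let $n\geq|L|-1$. Take one copy of $Q$ for each vertex of $\tilde X$. For each edge of $\tilde X$, with label $i$, glue the copies at its ends by the identity along all facets labelled $i$. By Lemma \ref{Labels}(2), no facet is glued twice. Call the resulting connected space $\hat Y$.

Consider a corner in the copy of $Q$ at a vertex $u$. Suppose first that both of its facets are glued. By Lemma \ref{Piece}(2) their labels $i,j$ are adjacent, and by Lemma \ref{Labels}(3) the corresponding edges at $u$ lie in a face. The edges of this face are labelled alternately $i$ and $j$. So exactly $2m$ corners of angle $\pi/m$ fit together, with total angle $2\pi$. Note that both facets are then glued in each of these $2m$ copies. It follows that in every other case only one or two corners are identified. These give a boundary angle of $\pi/m'$ or $2\pi/m'$. As $m'$ is even, $\hat Y$ is a hyperbolic manifold with convex polyhedral boundary, all of whose dihedral angles are integer submultiples of $\pi$.

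The group $P$ acts on $\hat Y$, by its action on the vertices of $\tilde X$ and its action on $Q$ through $H$. This action is proper and cocompact, and it is free because $P$ is torsion free. Let $Y=P\backslash\hat Y$.

There is an equivariant map $\tilde X\to\hat Y$, defined as follows. Cut each face into $2m$ quadrilaterals, one at each vertex $u$. If the edges of the face have labels $i$ and $j$, send the quadrilateral at $u$ to the union of the triangles $o\,o_i\,o_{ij}$ and $o\,o_j\,o_{ij}$ in the copy of $Q$ at $u$. The induced homomorphism $P\to\pi_1(Y)$ splits the map $\pi_1(Y)\to P$ given by the covering, and so is injective.

The universal cover of $Y$ develops isometrically onto a convex polyhedron in $\h^n$. By Poincar\'e's polyhedron theorem, this is a fundamental domain for the group $\mathcal R$ generated by the reflections in its facets. So $\mathcal R\rtimes\pi_1(Y)$ is a cocompact lattice. By Selberg's lemma it has a torsion free normal subgroup $\Gamma_0$ of finite index. Then
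\[ \Gamma=(\mathcal R\cap\Gamma_0)\rtimes\pi_1(Y) \]
has finite index and contains $P$. It is torsion free, being an extension of one torsion free group by another. As $P$ is perfect, it lies in the orientation preserving subgroup of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSystole}]
Let $M$ be a closed orientable hyperbolic $n$-manifold, with $n\geq6$, whose fundamental group has a nontrivial perfect subgroup generated by $a_1,\ldots,a_r$. Theorem \ref{ThmPerfect} provides one for all large $n$. Write each $a_i$ as a product $w_i$ of commutators of words in the generators. The presentation complex $A$ of
\[ \langle a_1,\ldots,a_r\mid a_1=w_1,\ldots,a_r=w_r\rangle \]
is acyclic, and has a map to $M$ which is nontrivial on fundamental groups. Choose $p\in\pi_1(A)$ with nontrivial image $g\in\pi_1(M)$, and let $\gamma\in\pi_1(M)$ represent a systole.

The element $\gamma$ does not send the attracting fixed point of $g$ to the repelling one. Otherwise discreteness would force it to reverse the axis of $g$, and it would fix a point of $\h^n$. Hence the translation length of $\gamma g^j$ tends to infinity with $j$. Replacing $p$ by a power, we may assume that $\gamma g$ does not represent a systole.

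Map $A\vee S^1$ to $M$, sending the circle to $\gamma$. Given a formula $\phi$ with a unique solution, apply Lemma \ref{Thicken} to the complex $K(\phi,A)\vee S^1\supseteq A\vee S^1$, and to the loop which runs round $S^1$ and then round $\lambda_p$. This produces a triangulated manifold $M'$ and a loop $\lambda'$ in polynomial time.

By Lemmas \ref{Gadget} and \ref{Thicken}, the cobordism from $M$ to $M'$ is an $h$-cobordism. By Theorem \ref{ThmFJ} and the $s$-cobordism theorem \cite{RS}, it is a product. So $M'$ is a triangulation of $M$, in which $\lambda'$ represents the conjugacy class of $\gamma g$ if $x_1=1$, and that of $\gamma$ if $x_1=0$. By Mostow rigidity, the length of this class does not depend on the choice of homeomorphism. Thus $\lambda'$ is freely homotopic to a systole exactly when $x_1=0$, and the first claim follows from Theorem \ref{ThmVV}.

If we use the loop $\lambda_p$ alone, then $\lambda'$ is contractible exactly when $x_1=0$. This proves the second claim.
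\end{proof}

\end{document}
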